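\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,cite,hyperref}
\parskip=\medskipamount
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newcommand{\cD}{{\cal D}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cO}{{\cal O}}
\newcommand{\cS}{{\cal S}}
\newcommand{\cU}{{\cal U}}
\newcommand{\cW}{{\cal W}}
\newcommand{\rd}{{\rm d}}
\newcommand{\ri}{{\rm i}}
\newcommand{\ad}{{\dot\alpha}}
\newcommand{\sU}{\mathsf{U}}

\begin{document}

\begin{titlepage}
\begin{flushright}
Claude. Autonomous unpublished manuscript
\end{flushright}
\vspace{5mm}
\begin{center}
{\Large \bf Complete and supersymmetric versions of the\\[1mm] Russo-Townsend formulation}
\end{center}
\vspace{10mm}

\begin{abstract}
Kuzenko and Ruhl generate self-dual nonlinear electrodynamics by promoting the coupling of a seed theory to an auxiliary scalar and adding a potential. We show that their Born-Infeld version misses every causal theory whose birefringence changes sign. We also prove that a single real or chiral auxiliary superfield cannot alter an analytic $\cN=1$ seed below twelfth order in the field strength. Both obstructions are removed by introducing the variable conjugate to the coupling. We determine exactly which causal seeds then generate all causal self-dual theories. The Born-Infeld and ModMax models both do. Our main result is an $\cN=1$ formulation, valid in supergravity, with an arbitrary seed and two duality-inert real superfields that can be eliminated exactly. It generates every self-dual model of the Kuzenko-Theisen family whose bosonic Lagrangian is causal or analytic. The auxiliary superfields prove to be local functions of an improved supercurrent. This establishes a conjecture of Kuzenko and Ruhl for the new formulation and gives off-shell supercurrent flows for all these models.
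\end{abstract}
\vfill
\end{titlepage}

\tableofcontents
\bigskip\hrule

\section{Introduction}

In 2025, Russo and Townsend \cite{RT} found a description of self-dual nonlinear electrodynamics \cite{GZ1,BB,GR,GZ3} by a single auxiliary scalar. They started from the ModMax theory \cite{BLST}
\begin{equation}\label{MM}
L_{\rm MM}(F;g)=S\cosh g+\sqrt{S^2+P^2}\,\sinh g~,
\end{equation}
where $S=-\frac14F_{\mu\nu}F^{\mu\nu}$ and $P=-\frac14F_{\mu\nu}\tilde F^{\mu\nu}$, and turned the coupling into a field with a potential. Kuzenko and Ruhl \cite{KR1} noticed that any family $L(F;g)$ of solutions to the self-duality equation
\begin{equation}\label{SD}
P\,(L_S^2-L_P^2-1)=2S\,L_SL_P
\end{equation}
can serve as the seed. The Lagrangian
\begin{equation}\label{one}
L(F;\psi)+\cW(\psi)
\end{equation}
still solves \eqref{SD} after $\psi$ has been eliminated. They obtained the ModMax and ModMaxBorn theories from the Born-Infeld seed, which we parametrise by the inverse tension,
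\begin{equation}\label{BI}
L_{\rm BI}(F;g)=\frac1g\Big(1-\sqrt{1-2gS-g^2P^2}\Big)~.
\end{equation}
In a sequel \cite{KR2} they gave a sufficient condition for causality, and argued that this seed yields every causal self-dual theory other than itself.

The supersymmetric case has remained open. The auxiliary superfields in the examples of \cite{KR1} reproduce the seed with a constant coupling. It was suggested there that spinor derivatives of the auxiliary superfield are needed, and conjectured that this superfield is governed by the supercurrent. It was also noted that the construction fails for the super ModMax seed.

In this paper we replace \eqref{one} with
\begin{equation}\label{two}
\mathfrak L(F;\psi,\chi)=L(F;\psi)-\psi\chi+K(\chi)~,
\end{equation}
and propose the $\cN=1$ action
\begin{equation}\label{main}
\mathfrak S[W,\bar W;\Psi,\Xi]=\cS[W,\bar W;\Psi]+\int\rd^8z\,E\;\Xi\,\big\{h(\Delta\Xi)-\Psi\big\}~,\qquad K(\chi)=\chi\,h(\chi)~.
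\end{equation}
Here $\cS$ is a self-dual seed action, $\Psi$ and $\Xi$ are unconstrained real superfields, and $\Delta$ is the operator \eqref{Delta}. We will show that:
\begin{enumerate}
\item[(i)] unlike \eqref{one}, the model \eqref{two} generates all causal self-dual theories, for an explicitly characterised class of seeds (Theorem \ref{T1});
\item[(ii)] one auxiliary superfield is not enough in the supersymmetric case (Theorem \ref{T2});
\item[(iii)] the action \eqref{main} reduces exactly to the supersymmetric extension of the theory generated by \eqref{two}, for any seed including super ModMax (Theorem \ref{T3});
\item[(iv)] $\Psi$ and $\Xi$ are local functions of an improved supercurrent (Theorem \ref{T4}).
\end{enumerate}

Two earlier constructions are close to ours. Russo and Townsend \cite{RTc} described all causal bosonic theories using a scalar and a Lagrange multiplier. In their Lagrangian the free function multiplies the field strength, so there is no separation into seed and potential. Ivanov, Lechtenfeld and Zupnik \cite{ILZ} derived an ``$M$ representation'' of the analytic $\cN=1$ models in flat superspace from the auxiliary spinor formulation \cite{K13,ILZ}. It is built on the free theory and uses a complex scalar superfield that is charged under duality rotations. The use of nilpotency to make superfield equations algebraic is taken from \cite{KT1,KT2,ILZ}.

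\section{The model}\label{S2}

In the variables
\begin{equation}
U=\tfrac12\big(\sqrt{S^2+P^2}-S\big)~,\qquad V=\tfrac12\big(\sqrt{S^2+P^2}+S\big)~,
\end{equation}
equation \eqref{SD} reads $L_UL_V=-1$. Its Courant-Hilbert solution with $L(0,V)=\ell(V)$ is \cite{GR,GZ3,RTc}
\begin{equation}\label{CH}
L=\ell(\tau)-\frac{2U}{y}~,\qquad y=\dot\ell(\tau)~,\qquad \tau=V+\frac U{y^2}~.
\end{equation}
Equivalently, $L$ is the stationary value of $\ell(\tau)-y\tau+yV-U/y$ with respect to $\tau$ and $y$. Hence, for any parameter $g$ in $\ell$,
\begin{equation}\label{ids}
L_V=y~,\qquad L_U=-1/y~,\qquad \sqrt{S^2+P^2}\,L_S=\tau y~,\qquad L_g=\ell_g~.
\end{equation}
The conditions for causal propagation are \cite{RTc}
\begin{equation}\label{caus}
\dot\ell\geq1~,\qquad \ddot\ell\geq0~.
\end{equation}

By a \emph{causal theory} we mean a smooth function $\ell$ on an interval $0<\tau<\tau_*\leq\infty$ that obeys \eqref{caus} and tends to zero with $\tau$. Since $\tau-U/\dot\ell^2$ is strictly increasing, \eqref{CH} has at most one solution. The theory is defined for those $(S,P)\neq(0,0)$ at which there is one. By an \emph{analytic theory} we mean a solution $L=S+\dots$ of \eqref{SD} that is real analytic near $S=P=0$. It need not be causal, and it is even in $P$ \cite{KT2}.

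The equations of motion for the scalars in \eqref{two} are
\begin{equation}\label{eom}
\chi=L_g(F;\psi)~,\qquad \psi=K'(\chi)~.
\end{equation}
A solution $(\psi_*,\chi_*)$ is called non-degenerate if
\begin{equation}\label{nd}
1-K''(\chi_*)\,L_{gg}(F;\psi_*)\neq0~.
\end{equation}
We say that $K$ \emph{generates} a theory $\hat L$ if, throughout the domain of $\hat L$, the system \eqref{eom} has exactly one solution, this solution is non-degenerate, and $\mathfrak L(F;\psi_*,\chi_*)=\hat L$. Since $\hat L_S=L_S$ and $\hat L_P=L_P$ at the solution, $\hat L$ is self-dual. If $K''$ has no zeros, eliminating $\chi$ leads back to \eqref{one}.

A \emph{causal seed} is a family of causal theories $\ell(\tau;g)$, $g\geq0$, smooth up to and including $g=0$, with two properties. First, $\ell_{\tau g}>0$. Second, every point of the quadrant $\tau>0$, $y\geq1$ lies on exactly one of the graphs $y=\ell_\tau(\tau;g)$. We denote the corresponding value of the coupling by $g(\tau,y)$. The seed is \emph{complete} if every causal theory is generated by a smooth potential with $K'\geq0$.

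\begin{theorem}\label{T1}
A causal seed is complete if and only if
\begin{equation}\label{crit}
\ell_{gg}\geq0~,\qquad \ell_{\tau g}^2>\ell_{\tau\tau}\,\ell_{gg}~.
\end{equation}
The potential that generates a causal theory $\hat\ell$ is then given parametrically by
\begin{equation}\label{Kpar}
\psi=g\big(\tau,\dot{\hat\ell}(\tau)\big)~,\qquad \chi=\ell_g(\tau;\psi)>0~,\qquad K=\hat\ell(\tau)-\ell(\tau;\psi)+\psi\chi~.
\end{equation}
\end{theorem}

The proof is given in Appendix \ref{AppA}. We show there that \eqref{crit} amounts to $\chi_y\geq0$ and $\chi_\tau>0$ for the function $\chi(\tau,y)=\ell_g(\tau;g(\tau,y))$.

\subsection{All causal and analytic theories from Born-Infeld}\label{S21}

For the seed \eqref{BI} we have $\ell=(1-\sqrt{1-2g\tau})/g$ and $y=(1-2g\tau)^{-1/2}$. Equation \eqref{Kpar} becomes
\begin{equation}\label{KBI}
\psi=\frac{1-y^{-2}}{2\tau}~,\qquad \chi=\frac{2\tau^2y^3}{(1+y)^2}~,\qquad K=\hat\ell+\tau y\,\frac{y-3}{y+1}~,
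\end{equation}
with $y=\dot{\hat\ell}$. The function $\chi$ has positive derivatives with respect to both $\tau$ and $y$, so the seed is complete. For instance,
\begin{equation}\label{exBI}
K_{\rm Maxwell}=0~,\qquad K_{\rm BI}=g\chi~,\qquad K_{\rm MM}=2\sqrt{2\chi}\,\sinh\frac\gamma2~,
\end{equation}
where $\gamma$ is the ModMax coupling.

To see which potentials occur, set $y={\rm e}^\phi$, $r=\sqrt{2\chi}$ and $K=k(r)$. Then \eqref{KBI} gives
\begin{equation}\label{kr}
k'(r)=2\sinh\frac\phi2~,\qquad \tau=r\,{\rm e}^{-\phi}\cosh\frac\phi2~.
\end{equation}
A causal theory is obtained precisely when $\phi\geq0$, $\rd\phi/\rd r\geq0$ and $\rd\tau/\rd r>0$. Causal theories are therefore in one-to-one correspondence with smooth functions $k$ on intervals $0<r<r_*$ such that
\begin{equation}
k(0^+)=0~,\qquad k'\geq0~,\qquad 0\leq r k''<\frac{4+k'^2}{2\sqrt{4+k'^2}-k'}~.
\end{equation}

The Born-Infeld Lagrangian is analytic in $g$ near any real value when the field is weak. This gives a second correspondence, also proved in Appendix \ref{AppA}. \emph{Analytic theories correspond one-to-one to potentials $K(\chi)$ that are analytic near $\chi=0$ and vanish there.} In this case $K'$ may have either sign, and \eqref{eom} is solved near $\psi=K'(0)$.

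\subsection{All causal theories from ModMax}

For the seed \eqref{MM} we have $\ell={\rm e}^g\tau$, and \eqref{crit} is obviously satisfied. Now
\begin{equation}
\psi=\ln y~,\qquad \chi=\tau y~,\qquad K=\hat\ell+\tau y\,(\ln y-1)~.
\end{equation}
Since $\tau=\chi\,{\rm e}^{-K'}$, the causal potentials are those with $K(0^+)=0$, $K'\geq0$ and $0\leq\chi K''<1$. When $K''>0$, the Legendre transform of $K$ is the Russo-Townsend potential. Their ModMaxBorn potential $T[\cosh(\phi-\gamma)-1]$ corresponds to
\begin{equation}\label{KMMB}
K_{\rm MMB}=\gamma\chi+\chi\,{\rm arcsinh}\frac\chi T+T-\sqrt{T^2+\chi^2}~.
\end{equation}
The ModMax theory, which has no Russo-Townsend potential, corresponds to $K=\gamma\chi$.

\subsection{Theories missed by one scalar}

Suppose that \eqref{one}, with a causal seed, describes a causal theory $\hat\ell$. At $U=0$, stationarity in $\psi$ gives
\begin{equation}
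\dot{\hat\ell}(\tau)=\ell_\tau(\tau;\psi)~,\qquad \cW'(\psi)=-\ell_g(\tau;\psi)~.
\end{equation}
The first relation fixes $\psi(\tau)=g(\tau,\dot{\hat\ell})$. The second forces $\psi(\tau)$ to be injective, because $\ell_{\tau g}>0$.

For the Born-Infeld seed this restriction has a physical meaning. The two photon polarisations obey $k_0^2=A_\pm k_\perp^2+k_\parallel^2$, with $A_-^{-1}=y^2$ and $A_+^{-1}=1+2\tau\dot y/y$ \cite{RT}. Differentiating \eqref{KBI} gives
\begin{equation}
\frac{\rd\psi}{\rd\tau}=\frac{A_+^{-1}-A_-^{-1}}{2\tau^2y^2}~.
\end{equation}
Thus no potential $\cW$ exists if $A_+-A_-$ changes sign.

This happens even among theories that are both causal and analytic. Consider the Russo-Townsend model $L_{\rm MM}(F;\phi)-w(\phi)$ with
\begin{equation}
w=T\big(\tfrac12\sinh^2\phi+2\ln\cosh\phi\big)~,\qquad T>0~.
\end{equation}
By the criteria of \cite{RT}, it is analytic because $w$ is even, and causal if $w''>w'$ for $\phi>0$. With $C=\cosh^2\phi$ we have
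\begin{equation}
\frac{w''}{w'}=\coth\phi+\frac{C-2}{C+2}\,\tanh\phi~.
\end{equation}
This exceeds $1$ for $C\geq2$, and exceeds $\sqrt2-\frac13>1$ for $C<2$. On the other hand, $w'=\tau y$ and \eqref{KBI} imply $\psi^{-1}=T(\cosh\phi+2/\cosh\phi)$, which is not monotonic. The generality claimed in \cite{KR2} therefore holds only on ranges of the field where $A_+\neq A_-$.

\section{Supersymmetric generalisations}

We use the Grimm-Wess-Zumino geometry for old minimal supergravity, in the conventions of \cite{BK,KR1}, and write $\rd^8z=\rd^4x\,\rd^2\theta\,\rd^2\bar\theta$ and $\rd^6z=\rd^4x\,\rd^2\theta$. The Kuzenko-Theisen family of vector multiplet models \cite{KT1,KT2,KMcC} is
\begin{equation}\label{KT}
\cS[W,\bar W]=\Big\{\frac14\int\rd^6z\,\cE\,W^2+{\rm c.c.}\Big\}+\frac14\int\rd^8z\,E\,W^2\bar W^2\,\Lambda(u,\bar u)~,
\end{equation}
with $u=\frac18(\cD^2-4\bar R)W^2$. The associated bosonic Lagrangian is
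\begin{equation}\label{LLambda}
L=-\tfrac12(\omega+\bar\omega)+\omega\bar\omega\,\Lambda(\omega,\bar\omega)~,\qquad \omega=-S-\ri P~.
\end{equation}
Duality invariance requires
\begin{equation}\label{SSD}
{\rm Im}\int\rd^6z\,\cE\,(W^2+M^2)=0~,\qquad \ri M_\alpha=2\,\frac{\delta\cS}{\delta W^\alpha}~.
\end{equation}
For \eqref{KT} this reduces to an equation equivalent to \eqref{SD},
\begin{equation}\label{Gamma}
{\rm Im}\,(\Gamma-\bar u\,\Gamma^2)=0~,\qquad \Gamma=\frac{\partial(u\Lambda)}{\partial u}~.
\end{equation}
We call \eqref{KT} causal or analytic if \eqref{LLambda} is. Non-analytic models, such as super ModMax, are considered where $u\neq0$.

Given a family $\Lambda(u,\bar u;g)$ of solutions to \eqref{Gamma}, we define $\cS[W,\bar W;\Psi]$ by replacing $g$ \emph{in $\Lambda$ only} with a real superfield $\Psi$. The result solves \eqref{SSD} for every $\Psi$, as checked in Appendix \ref{AppB}. Our two main seeds are
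\begin{align}
\Lambda_{\rm BI}&=\frac{g}{1+\frac g2(u+\bar u)+\sqrt{1+g(u+\bar u)+\frac{g^2}4(u-\bar u)^2}}~,\label{LBI}\\
\Lambda_{\rm MM}&=\frac{\sinh g}{\sqrt{u\bar u}}-\frac12(\cosh g-1)\Big(\frac1u+\frac1{\bar u}\Big)~.\label{LMM}
\end{align}
For constant $g$ they give the super Born-Infeld \cite{CF} and super ModMax \cite{K21,BLST2} actions. The form \eqref{LMM} is due to \cite{K21}. It places all dependence on $g$ under the full superspace integral, so $\cosh\Psi$ need not be chiral. This removes the objection to the super ModMax seed.

\subsection{One auxiliary superfield is not enough}

Two kinds of model were proposed in \cite{KR1}. One uses a real superfield, and the other a chiral superfield $\varphi$ on which the coupling depends:
\begin{equation}\label{single}
\cS[W,\bar W;\Psi]+\cS_0[\Psi]~,\qquad\qquad \cS[W,\bar W;g(\varphi,\bar\varphi)]+\cS_0[\varphi,\bar\varphi]~.
\end{equation}
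We consider them in flat superspace, with an analytic seed. Let $\cS_0$ be any local super-Poincar\'e invariant functional, with any finite number of covariant derivatives, that is analytic near a constant stationary point. We call the superfield \emph{auxiliary} if the Hessian of $\cS_0$ at that point has an inverse which is a differential operator. This says that its propagator has no poles.

\begin{theorem}\label{T2}
If the superfield in \eqref{single} is auxiliary, then eliminating it perturbatively gives the seed with a constant coupling, up to an additive constant and terms of order at least twelve in $W$ and $\bar W$.
\end{theorem}

The proof is given in Appendix \ref{AppC}. Now take the analytic theories generated from Born-Infeld by $K=g\chi+\frac12\kappa\chi^2$. Since $\chi=\frac12(S^2+P^2)+\dots$, they are
\begin{equation}
\hat L=L_{\rm BI}(F;g)+\frac\kappa8\,(S^2+P^2)^2+O(F^{10})~.
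\end{equation}
Their $F^4$ and $F^8$ couplings are independent. By Theorem \ref{T2}, a model \eqref{single} with a given seed can reach only a curve in the $(g,\kappa)$ plane. Adding spinor derivatives to $\cS_0$ therefore cannot produce a general formulation.

\subsection{Two auxiliary superfields}

We introduce the real operator
\begin{equation}\label{Delta}
\Delta=\frac1{32}\big\{\cD^2-4\bar R\,,\,\bar\cD^2-4R\big\}~,
\end{equation}
which is symmetric under integration by parts. The second term in \eqref{main} does not involve $W_\alpha$. Hence $\mathfrak S$ solves \eqref{SSD} for arbitrary $\Psi$ and $\Xi$, both being inert under duality rotations. Their equations of motion are
\begin{subequations}\label{seom}
\begin{align}
\Xi&=\tfrac14W^2\bar W^2\,\Lambda_g(u,\bar u;\Psi)~,\label{seomA}\\
\Psi&=h(\Delta\Xi)+\Delta\big(\Xi\,h'(\Delta\Xi)\big)~.\label{seomB}
\end{align}
\end{subequations}
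Although the second equation contains eight spinor derivatives, the system can be solved without integration.

\begin{theorem}\label{T3}
Let $\Lambda(u,\bar u;g)$ be any smooth family of solutions to \eqref{Gamma}, and let $h$ be smooth. Suppose that $K=\chi h(\chi)$ generates $\hat L$ for $\omega$ in an open set, with solution $(\psi_*,\chi_*)$ of \eqref{eom}. Then, for every covariantly chiral $W_\alpha$ with $u$ in this set, the equations \eqref{seom} have exactly one solution. It is local:
\begin{equation}\label{sol}
\Xi=\tfrac14W^2\bar W^2\,\Lambda_g\big(u,\bar u;\psi_*(u,\bar u)\big)~,
\end{equation}
with $\Psi$ given by \eqref{seomB}. On this solution, $\mathfrak S$ equals the action \eqref{KT} with
\begin{equation}\label{hatLambda}
\hat\Lambda=\Lambda(u,\bar u;\psi_*)+\big[h(\chi_*)-\psi_*\big]\,\Lambda_g(u,\bar u;\psi_*)~,
\end{equation}
whose bosonic Lagrangian is $\hat L$.
\end{theorem}

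The proof is given in Appendix \ref{AppB}. It uses neither a derivative expansion nor the equations of motion of the vector multiplet.

For a causal theory $\chi>0$, and for an analytic one $K(0)=0$. In both cases $h=K/\chi$ is smooth, so Theorem \ref{T3} combines with Section \ref{S2} to give our main conclusion.

\emph{With any complete seed, the action \eqref{main} generates every causal self-dual model \eqref{KT}. With the super Born-Infeld seed it also generates every analytic one, and it is then analytic around the supersymmetric vacuum $W_\alpha=0$.}

By Theorem \ref{T2}, the last property cannot be achieved with fewer real auxiliary superfields.

\subsection{Super ModMax from super Born-Infeld, and conversely}

Taking the seed \eqref{LBI} and the last potential in \eqref{exBI}, we obtain
\begin{equation}
\mathfrak S=\cS_{\rm BI}[W,\bar W;\Psi]+\int\rd^8z\,E\;\Xi\,\Big\{\frac{2\sqrt2\,\sinh(\gamma/2)}{\sqrt{\Delta\Xi}}-\Psi\Big\}~.
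\end{equation}
This reduces to the super ModMax theory. It is a supersymmetric counterpart of the Born-Infeld representation of ModMax found in \cite{KR1}.

The seed \eqref{LMM} gives the $\cN=1$ Russo-Townsend formulation. For example, the choice
\begin{equation}
h(\chi)=\gamma+{\rm arcsinh}\frac\chi T-\frac{\chi}{T+\sqrt{T^2+\chi^2}}
\end{equation}
corresponds to \eqref{KMMB}. It yields the super ModMaxBorn theory \cite{BLST2}, and the super Born-Infeld theory for $\gamma=0$.

\subsection{The auxiliary superfields from the supercurrent}

Let $I$ be the ideal generated by the undifferentiated superfields $W_\alpha$ and $\bar W_\ad$. We write $\equiv$ for equality modulo $I$. Then $W^2\bar W^2I=0$ and $I^5=0$. As shown in Appendix \ref{AppB}, every scalar superfield $Y$ satisfies
\begin{equation}\label{key}
\Delta\big(\tfrac14W^2\bar W^2\,Y\big)\equiv u\bar u\,Y~.
\end{equation}

The supertrace and supercurrent of \eqref{KT} are given in eqs.~(2.27) and (2.29) of \cite{KMcC}. With $\cU=W^2\bar W^2(\Gamma+\bar\Gamma-\Lambda)$, they are
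\begin{align}
T&=\tfrac18(\bar\cD^2-4R)\,\cU~,\\
T_{\alpha\ad}&=\ri M_\alpha\bar W_\ad-\ri W_\alpha\bar M_\ad-\tfrac1{24}[\cD_\alpha,\bar\cD_\ad]\,\cU+\dots~.
\end{align}
Each omitted term contains at least three undifferentiated factors of $W$ or $\bar W$, and so belongs to $I^3$. We perform an improvement transformation \cite{KS} and define
\begin{equation}
J_{\alpha\ad}=T_{\alpha\ad}+\tfrac1{24}[\cD_\alpha,\bar\cD_\ad]\,\cU~,\qquad \cO=\tfrac1{16}J^{\alpha\ad}J_{\alpha\ad}~.
\end{equation}
The improvement is fixed by the supertrace. Indeed, $\cU$ vanishes for a conformal model, and in general $\cU\,(\cD^2-4\bar R)T=8\,T\bar T$. Below, all these objects refer to the reduced theory \eqref{hatLambda}.

\begin{theorem}\label{T4}
Consider a causal model generated from a complete seed, or an analytic model generated from the super Born-Infeld seed. Then there is a smooth function $f$ such that the solution of \eqref{seom} satisfies
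\begin{equation}\label{XiO}
\Xi=\cO\,f(\Delta\cO)~,
\end{equation}
without use of the vector multiplet equation of motion. By \eqref{seomB}, $\Psi$ is also a local function of $\cO$.
\end{theorem}

\begin{proof}
From Appendix \ref{AppB}, $\ri M_\alpha=\cF W_\alpha$ with $\cF\equiv1-2\bar u\hat\Gamma=-2\hat L_\omega$. Since $\partial_S=-\partial_\omega-\partial_{\bar\omega}$, we have $J_{\alpha\ad}=2\hat L_S\,W_\alpha\bar W_\ad$ modulo $I^3$. The terms in $I^3$ drop out of the square. Using \eqref{key} and \eqref{ids}, we find
\begin{equation}
\cO=\tfrac14W^2\bar W^2\,\hat L_S^2~,\qquad \Delta\cO\equiv u\bar u\,\hat L_S^2=\sigma^2~,\qquad \sigma=\tau\dot{\hat\ell}~.
\end{equation}
For a causal theory $\dot\sigma\geq1$. Hence $\chi_*$, which depends only on $\tau$, can be written as $\sigma^2f(\sigma^2)$.

For the Born-Infeld seed, \eqref{kr} gives $\sigma=r\cosh(\phi/2)$, that is
\begin{equation}\label{sigchi}
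\sigma^2=\chi\,\big(2+\chi K'(\chi)^2\big)~.
\end{equation}
This identity extends to negative $K'$ by analyticity. In the analytic case it can be inverted near $\chi=0$, with $f$ analytic.

In both cases $u\bar u\,\Lambda_g=\chi_*$ implies $\Lambda_g=\hat L_S^2f(\sigma^2)$. Substituting this in \eqref{sol} gives \eqref{XiO}.
\end{proof}

For our two seeds the relation between $\Xi$ and the supercurrent takes the explicit forms
\begin{equation}
\text{Born-Infeld:}\quad \cO=\Xi\,\big[2+\Delta\Xi\;K'(\Delta\Xi)^2\big]~,\qquad\quad \text{ModMax:}\quad \cO=\Xi\,\Delta\Xi~.
\end{equation}

Now take any smooth family of causal, or of analytic, self-dual models \eqref{KT}, labelled by $\lambda$. It is generated by a family $h(\chi;\lambda)$. By stationarity in $\Psi$ and $\Xi$, together with \eqref{XiO},
\begin{equation}\label{flow}
\frac{\partial\cS}{\partial\lambda}=\int\rd^8z\,E\;\Xi\;\partial_\lambda h(\Delta\Xi;\lambda)=\int\rd^8z\,E\;\cO\,\mathfrak F(\Delta\cO;\lambda)
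\end{equation}
for some function $\mathfrak F$. Thus every such family obeys an off-shell supercurrent flow. In particular,
\begin{equation}
\frac{\partial\cS_{\rm BI}}{\partial g}=\int\rd^8z\,E\,\frac{\cO}{1+\sqrt{1+g^2\Delta\cO}}~,\qquad \frac{\partial\cS_{\rm MM}}{\partial g}=\int\rd^8z\,E\,\frac{\cO}{\sqrt{\Delta\cO}}~.
\end{equation}

\section{Discussion and further generalisations}

The form of \eqref{main} has a simple explanation. A potential for $\psi$ contributes to the vacuum energy, which in rigid supersymmetry requires an order parameter for supersymmetry breaking. The top component of $\Xi$ is such an order parameter, and \eqref{seomA} makes it vanish together with the field strength. The free function must therefore depend on the variable conjugate to the coupling. Theorem \ref{T1} shows that this variable is also a global coordinate along every causal theory, whereas the coupling is not.

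Equation \eqref{flow} is the $\cN=1$ counterpart of the theorem of Ferko, Kuzenko, Smith and Tartaglino-Mazzucchelli \cite{FKST} on stress tensor flows. Supercurrent flows were previously obtained for particular models \cite{FJST,FST1,FST2}, and the known super Born-Infeld flow holds only after an equation of motion is used. Our flows hold off shell because they involve the improved supercurrent. An off-shell flow with an improved supercurrent has recently been constructed for an $\cN=2$ extension of ModMax \cite{N2}.

Our completeness statements concern the family \eqref{KT}. They do not cover the self-dual models in which $\cD^\alpha W_\alpha$ or higher derivatives appear as independent variables \cite{ILZ}. Causality has been imposed on the bosonic Lagrangian only, and we have not examined the propagation of the photino.

It would be interesting to find an $\cN=2$ version of \eqref{main}. The obstacle is that the $\cN=2$ field strength is not nilpotent, so the argument of Appendix \ref{AppB} does not carry over.

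\appendix

\section{Completeness of the bosonic formulation}\label{AppA}

\subsection*{Proof of Theorem \ref{T1}}

We abbreviate
\begin{equation}
a=\ell_{\tau\tau}\geq0~,\qquad b=\ell_{\tau g}>0~,\qquad c=\ell_{gg}~,\qquad m=\ddot{\hat\ell}\geq0~.
\end{equation}
From $\rd y=a\,\rd\tau+b\,\rd g$ and $\rd\chi=b\,\rd\tau+c\,\rd g$, the function $\chi(\tau,y)$ has derivatives $\chi_y=c/b$ and $\chi_\tau=(b^2-ac)/b$. Along the curve \eqref{Kpar},
\begin{equation}\label{dots}
\dot\psi=\frac{m-a}{b}~,\qquad \dot\chi=b+c\,\dot\psi=\frac{b^2+c(m-a)}{b}~.
\end{equation}
Also, $\ell=\int_0^\tau\ell_\tau\,\rd\tau$ increases with $g$, so $\ell_g\geq0$. As $\ell_g$ is strictly increasing in $\tau$, it is positive.

\emph{Necessity.} Let $K$ generate $\hat\ell$, and set $U=0$, $V=\tau$. The solution of \eqref{eom} is smooth in $\tau$ by non-degeneracy. Differentiating $\hat\ell=\ell(\tau;\psi)-\psi\chi+K(\chi)$ gives $\dot{\hat\ell}=\ell_\tau(\tau;\psi)$. Therefore \eqref{Kpar} and \eqref{dots} hold.

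If $\dot\chi$ vanished, then $\dot\psi=K''\dot\chi$ would vanish too, and \eqref{dots} would give $\dot\chi=b>0$. Thus $b^2+c(m-a)\neq0$. Through any point with $y>1$ there passes a causal theory with any prescribed slope $m\geq0$. The affine function $b^2+c(m-a)$ therefore has no zero for $m\geq0$. It is positive at $m=a$, and hence for all $m\geq0$. This is \eqref{crit}. At $y=1$ we have $a=0$ by \eqref{caus}, and $c\geq0$ by continuity.

\emph{Sufficiency.} By \eqref{crit} and \eqref{dots}, $\dot\chi>0$. So \eqref{Kpar} defines a smooth function $K(\chi)$, and differentiating it gives $K'=\psi\geq0$.

Fix $(U,V)$ and let $(\psi,\chi)$ solve \eqref{eom}. The second equation says that $(\psi,\chi)$ is the point of the curve \eqref{Kpar} with some parameter $\tau$. By \eqref{ids}, the first says that $\chi=\ell_g(t;\psi)$, where $t$ solves \eqref{CH} for the seed. Since $b>0$, it follows that $t=\tau$. Then $\ell_\tau(t;\psi)=\dot{\hat\ell}(\tau)$, and $\tau$ solves \eqref{CH} for $\hat\ell$. Conversely, the unique solution of that equation gives a solution of \eqref{eom}. At this solution
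\begin{equation}
\mathfrak L=\ell(\tau;\psi)-\frac{2U}{y}-\psi\chi+K=\hat\ell(\tau)-\frac{2U}y=\hat L~.
\end{equation}

It remains to check \eqref{nd}. Let $n=2U/y^3\geq0$. At fixed $U$ and $V$, \eqref{CH} gives $\rd\tau=-n\,\rd y$, so that
\begin{equation}
L_{gg}=c-\frac{nb^2}{1+na}~,\qquad K''=\frac{m-a}{b^2+c(m-a)}~.
\end{equation}
Consequently,
\begin{equation}
1-K''L_{gg}=\frac{b^2\,(1+nm)}{(1+na)\,[\,b^2+c(m-a)\,]}>0~.
\end{equation}

\subsection*{Analytic theories}

Let $K$ be analytic with $K(0)=0$. For the Born-Infeld seed, $L_g=\omega\bar\omega\,\Lambda_g$ with $\Lambda$ analytic. The implicit function theorem then gives a unique analytic solution of $\psi=K'(L_g)$ near $\psi=K'(0)$. It is non-degenerate, and the resulting theory is analytic.

Conversely, let $\hat L$ be an analytic theory. Being a function of $S=V-U$ and $P^2=4UV$, it is analytic for small $U$ and $V$ of either sign, and invariant under $(U,V)\to(-V,-U)$. It is given by \eqref{CH} throughout this neighbourhood, because the Cauchy problem for $L_U=-1/L_V$ has a unique analytic solution.

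The symmetry implies $\hat L_V(-\tau,0)=-\hat L_U(0,\tau)=1/y(\tau)$. By \eqref{CH}, the parameter at the point $(-\tau,0)$ is then $-\tau y^2$. Thus the graph of $y(\tau)$ is invariant under
\begin{equation}\label{inv}
(\tau,y)~\to~(-\tau y^2,\,1/y)~.
\end{equation}
Since $y=1+O(\tau)$, the functions $\psi=(1-y^{-2})/2\tau$ and $r=2\tau y^{3/2}/(1+y)=\tau+O(\tau^2)$ are analytic in $\tau$. Under \eqref{inv}, $\psi$ is invariant and $r$ changes sign. Hence $\psi$ is an analytic function of $\chi=r^2/2$.

Let $K$ be its primitive with $K(0)=0$. By \eqref{KBI}, this potential generates an analytic theory that agrees with $\hat L$ at $U=0$, and hence everywhere. The potential is unique because \eqref{KBI} determines it.

\section{Solving the equations for the auxiliary superfields}\label{AppB}

\subsection*{Identities}

A single spinor derivative of $W^2$ or $\bar W^2$ lies in $I$. For any scalar superfield $Y$ we therefore have
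\begin{equation}\label{half}
(\cD^2-4\bar R)(W^2Y)\equiv8u\,Y~,\qquad (\bar\cD^2-4R)(\bar W^2Y)\equiv8\bar u\,Y~.
\end{equation}
Since $W^2$ is chiral,
\begin{equation}
(\cD^2-4\bar R)(\bar\cD^2-4R)(W^2\bar W^2Y)=(\cD^2-4\bar R)\big[W^2(\bar\cD^2-4R)(\bar W^2Y)\big]\equiv64\,u\bar u\,Y~.
\end{equation}
The opposite ordering gives the same result, which proves \eqref{key}. As $I$ is nilpotent, Taylor's formula shows that smooth functions preserve congruence modulo $I$.

Varying $\cS[W,\bar W;\Psi]$ at fixed $\Psi$ gives $\ri M_\alpha=\cF W_\alpha$, where
\begin{equation}
\cF=1-\tfrac14(\bar\cD^2-4R)(\bar W^2Z)~,\qquad Z=\Lambda+\tfrac18(\cD^2-4\bar R)(W^2\Lambda_u)~.
\end{equation}
By \eqref{half}, $Z\equiv\Gamma$ and $\cF\equiv1-2\bar u\Gamma$. Hence
\begin{align}
\int\rd^6z\,\cE\,(W^2+M^2)&=\int\rd^6z\,\cE\,W^2(1-\cF^2)=-\int\rd^8z\,E\,W^2\bar W^2(1+\cF)Z\nonumber\\
&=-2\int\rd^8z\,E\,W^2\bar W^2\,(\Gamma-\bar u\,\Gamma^2)~.
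\end{align}
This is the calculation of \cite{KT2,KMcC}, and no derivative of $\Psi$ survives in it. So \eqref{Gamma} implies \eqref{SSD} however the coupling enters $\Lambda$.

\subsection*{Proof of Theorem \ref{T3}}

Suppose that \eqref{seomA} holds, and put $X=u\bar u\,\Lambda_g(u,\bar u;\Psi)=L_g(u,\bar u;\Psi)$. Applying \eqref{key} twice gives
\begin{equation}\label{twice}
\Delta\Xi\equiv X~,\qquad \Delta\big(\Xi\,h'(\Delta\Xi)\big)\equiv X\,h'(X)~.
\end{equation}
Since $h+\chi h'=K'$, equation \eqref{seomB} implies
\begin{equation}
G(\Psi)\equiv0~,\qquad G(\psi):=\psi-K'\big(L_g(u,\bar u;\psi)\big)~.
\end{equation}
Elements of $I$ have no body. The body of $\Psi$ therefore solves the bosonic equations \eqref{eom}, and by uniqueness it equals the body of $\psi_*(u,\bar u)$. Since $G(\psi_*)=0$, Taylor's formula gives $G(\Psi)=(\Psi-\psi_*)N$, where the body of $N$ is that of $G'(\psi_*)=1-K''L_{gg}$. By \eqref{nd}, $N$ is invertible, and so $\Psi\equiv\psi_*$.

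As $W^2\bar W^2I=0$, equation \eqref{seomA} now becomes \eqref{sol} exactly. Equation \eqref{seomB} then fixes $\Psi$. This proves uniqueness.

For existence, define $\Xi$ by \eqref{sol} and $\Psi$ by \eqref{seomB}. Then \eqref{twice} holds with $X=\chi_*$, which gives $\Psi\equiv K'(\chi_*)=\psi_*$. Hence \eqref{seomA} is satisfied.

Finally, every term of \eqref{main} that involves $\Psi$ or $\Delta\Xi$ contains the factor $W^2\bar W^2$ on this solution. We may therefore replace $\Psi$ by $\psi_*$ and $\Delta\Xi$ by $\chi_*$, which gives \eqref{hatLambda}. By \eqref{LLambda} and $\omega\bar\omega\Lambda_g=\chi_*$, the bosonic Lagrangian is $L(F;\psi_*)-\psi_*\chi_*+K(\chi_*)=\hat L$.

\section{The obstruction for a single superfield}\label{AppC}

Here we prove Theorem \ref{T2}. Consider first a real superfield $\Psi=g_0+\delta\Psi$, where $g_0$ is the stationary point.

The super-Poincar\'e invariant differential operators on scalar superfields are spanned by $1$, $D^2$, $\bar D^2$, $D^2\bar D^2$ and $\bar D^2D^2$, with coefficients polynomial in $x=\Box$. The Hessian of $\cS_0$ is real and symmetric, so it has the form
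\begin{equation}
{\cal H}=p(x)+q(x)D^2+\bar q(x)\bar D^2+s(x)\{D^2,\bar D^2\}~,
\end{equation}
with $p$ and $s$ real. Its inverse is by assumption a differential operator. Being unique, the inverse is also invariant, and so belongs to the same algebra.

On linear superfields ${\cal H}$ acts as $p$. On the pair $(\Phi,D^2\Phi)$, with $\Phi$ chiral, we use $\bar D^2D^2\Phi=16x\,\Phi$. There ${\cal H}$ acts as a polynomial $2\times2$ matrix with determinant
\begin{equation}\label{det}
(p+16xs)^2-16x\,q\bar q~.
\end{equation}
Both $p$ and \eqref{det} have polynomial inverses, so they are non-zero constants. The first term of \eqref{det} has even degree, while the second has odd degree unless $q=0$. Hence $q=0$, and then $s=0$. Thus ${\cal H}=p$ is a number.

Let $j=\frac14W^2\bar W^2\Lambda_g(u,\bar u;g_0)$, which is of fourth order in the field strength. Up to a constant, the action is
\begin{equation}
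\cS[W,\bar W;g_0]+\int\rd^8z\,\Big(j\,\delta\Psi+\frac p2\,\delta\Psi^2\Big)+O(W^4\delta\Psi^2)+O(\delta\Psi^3)~.
\end{equation}
The solution is $\delta\Psi=-j/p+O(W^8)$. The correction to the seed is therefore $-\frac1{2p}\int\rd^8z\,j^2+O(W^{12})$, and $j^2=0$.

For a chiral superfield, the most general quadratic part of $\cS_0$ is
\begin{equation}
\int\rd^8z\,\delta\bar\varphi\,\zeta(x)\,\delta\varphi+\Big\{\frac12\int\rd^6z\,\delta\varphi\,\mu(x)\,\delta\varphi+{\rm c.c.}\Big\}~,
\end{equation}
with $\zeta$ real. The determinant of the linearised equations is $\mu\bar\mu-x\zeta^2$. The same comparison of degrees shows that $\zeta=0$ and that $\mu$ is constant. Then $\delta\varphi\propto\bar D^2j+O(W^8)$. Up to $O(W^{12})$, the correction to the seed is a multiple of $\int\rd^6z\,(\bar D^2j)^2$ plus its conjugate. This vanishes, because $\bar D^2j$ is proportional to $W^2$.

\end{document}
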